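\documentclass[envcount]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A Short Proof of the Hardness of $k$-Coloring $P_t$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Let $P_t$ be the path with $t$ vertices. Huang proved that it is NP-complete
to decide whether a graph with no induced $P_6$ has a 5-coloring, and whether
a graph with no induced $P_7$ has a 4-coloring. We give a self-contained proof
of both results in about one page. We keep Huang's reduction and replace its
analysis, by viewing the constructed graph as two simple graphs that overlap
in an independent set. This removes the nested case analysis on induced paths
and the clique condition on the clause gadget, so Huang's general criterion for
NP-completeness also follows under a weaker hypothesis.
\end{abstract}

\section{Introduction}

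For fixed $k$, the problem $k$-COLORING asks whether the vertices of a given
graph can be partitioned into at most $k$ independent sets. This note is about
the hardness of that problem on graphs without long induced paths. The survey
\cite{survey} gives the wider background.

A graph is {\em $F$-free} if none of its induced subgraphs is isomorphic to
$F$. We write $P_t$ for the $t$-vertex path, $C_t$ for the $t$-vertex cycle,
and $G[S]$ for the subgraph of $G$ induced by $S$. A vertex set $X$ is
{\em complete} to a disjoint set $U$ if all edges between them are present.

Fix $k\ge 3$. On $F$-free graphs, $k$-COLORING remains NP-complete if $F$ has a
cycle \cite{KL} or an induced $K_{1,3}$ \cite{Holyer,LG}. Among connected
graphs $F$, this leaves the paths. Ho\`ang et al.\ \cite{Hoang} solved the
problem in polynomial time for $F=P_5$. Hardness for longer paths was first
shown by Woeginger and Sgall \cite{WS}, and the bounds were lowered by Le et
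al.\ \cite{LRS} and by Broersma et al.\ \cite{BFGP,BGPS}. Huang \cite{Huang}
then settled the pairs $(k,t)=(5,6)$ and $(4,7)$. These bounds are optimal for
$k\ge 4$ unless $\mathrm{P}=\mathrm{NP}$, because Chudnovsky, Spirkl and Zhong
\cite{CSZ} later gave a polynomial algorithm for $(k,t)=(4,6)$.

To our knowledge, the argument of \cite{Huang} is the only published one that
covers both pairs. The refinements in \cite{BDJP,CHSZ,HH} build on its
construction. Hell and Huang \cite{HH} also have a separate reduction for
4-coloring $P_7$-free graphs that are $C_5$-free, and Rz\k{a}\.zewski
\cite{Rz} has a recent one for a subclass of $P_7$-free graphs with six colors.
Neither of these two reaches $P_6$-free graphs.

The graph we construct is Huang's, up to notation, and we claim no novelty for
it or for the two clause gadgets. What we simplify is the proof. We split the
vertices into sets $X$, $T$, $U$, where $X$ is complete to $U$ and $T$ is
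independent. Both halves of the proof then reduce to looking at $G[X\cup T]$
and $G[U\cup T]$ separately.

\begin{itemize}
\item In \cite{Huang}, colorings are normalized by means of a large clique,
which is the reason for requiring a {\em nice critical} gadget. They are then
translated vertex by vertex to and from truth assignments. Here a coloring is
just a division of $T$ between the two sides, and no large clique is needed.
\item In \cite{Huang}, long induced paths are excluded by following the types
of successive vertices, through an endvertex case with subcases and three
interior cases, and then by a counting argument. Here a path that meets both
$X$ and $U$ is seen at once to have at most five vertices, and every other path
lies on one side.
\end{itemize}

Two of the ideas come from elsewhere. Huang, Johnson and Paulusma \cite{HJP}
bound induced paths through their intersection with a complete bipartite
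subgraph, when analyzing a list coloring construction based on \cite{GPS}.
Reading satisfiability as a consistent choice of literals from the clauses is
familiar from Karp's reduction to CLIQUE \cite{Karp}. The only result that the
proof uses is the NP-completeness of 3-SAT with exactly three literals per
clause \cite{GJ}.

Section 2 contains the whole proof, and Section 3 has a few remarks.

\section{The NP-completeness Results}

Our goal is the following pair of theorems.

\begin{theorem}[\cite{Huang}]\label{five}
Deciding whether a $P_6$-free graph is 5-colorable is NP-complete.
\end{theorem}

\begin{theorem}[\cite{Huang}]\label{four}
Deciding whether a $P_7$-free graph is 4-colorable is NP-complete.
\end{theorem}

A {\em $q$-gadget} is a graph $H$ with three specified pairwise non-adjacent
vertices, its {\em terminals}, such that $H$ is not $q$-colorable but becomes
$q$-colorable when any one terminal is deleted. Given a $q$-gadget $H$ and a
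3-SAT instance $I$ with at least one clause, build a graph $G$ in three steps.

\begin{itemize}
\item Take a separate copy of $H$ for every clause, and label its terminals with
the three literals of the clause. Let $T$ be the set of all terminals,
$T_\ell$ the set of those labeled $\ell$, and $U$ the set of all other vertices
of the copies.
\item For every variable $x$, add vertices $x,\bar x,d_x$ and the edge
$x\bar x$. Join $T_x$ completely to $\{x,d_x\}$, and $T_{\bar x}$ completely to
$\{\bar x,d_x\}$. Let $X$ be the set of vertices added in this step.
\item Make $X$ complete to $U$.
\end{itemize}

The set $T$ is independent, and $G-X$ is the disjoint union of the copies of
$H$. The graph $G-U$ is the disjoint union, over all variables $x$, of the
graphs $F_x$ induced by the five sets
\[
\{x\},\quad T_x,\quad \{d_x\},\quad T_{\bar x},\quad \{\bar x\}.
\]
Each of these sets is independent, cyclically consecutive sets are complete to
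each other, and $F_x$ has no other edges.

\begin{lemma}\label{color}
The graph $G$ has a $(q+2)$-coloring exactly when $I$ is satisfiable.
\end{lemma}

\begin{proof}
For every $S\subseteq T$ we have two equivalences.
\begin{itemize}
\item[(a)] $G[X\cup S]$ is 2-colorable if and only if no two labels in $S$ are
complementary. Indeed, two terminals labeled $x$ and $\bar x$ form a 5-cycle
with $x,\bar x,d_x$, while $F_x-T_x$ and $F_x-T_{\bar x}$ are bipartite.
\item[(b)] $G-(X\cup S)$ is $q$-colorable if and only if $S$ meets every copy of
$H$. This is the definition of a $q$-gadget.
\end{itemize}

If $I$ has a satisfying assignment, let $S$ consist of the terminals with true
labels. By (a) and (b), two colors suffice for $X\cup S$ and $q$ further colors
suffice for the rest of $G$.

Now take a $(q+2)$-coloring of $G$. At least $q$ colors occur on $U$, since
otherwise one extra color for the terminals would give a $q$-coloring of $H$.
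None of these colors occurs on $X$, and $X$ contains an edge, so $X$ receives
exactly two colors. These two color classes together form a set $X\cup S$ with
$S\subseteq T$, and the other $q$ classes cover the rest of $G$. By (a) we can
make all labels in $S$ true, and by (b) this satisfies every clause. \qed
\end{proof}

\begin{lemma}\label{path}
Every induced path of $G$ with at least six vertices lies in a copy of $H$.
\end{lemma}

\begin{proof}
Let $P$ be such a path, and suppose that it meets both $X$ and $U$. The edges
between $X$ and $U$ then form a complete bipartite graph on
$V(P)\cap(X\cup U)$. Hence these vertices are consecutive on $P$. There are at
most three of them, because a path contains neither $K_{1,3}$ nor $K_{2,2}$.
As $T$ is independent, at most one vertex precedes them and at most one follows
them. So $P$ has at most five vertices, a contradiction.

Nor can $P$ lie in some $F_x$: the vertices of $P$ have pairwise different
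neighborhoods in $P$, while only five different neighborhoods can occur in
$F_x$. So $P$ meets $U$. It therefore avoids $X$ and lies in a copy of $H$. \qed
\end{proof}

For fixed $H$, the graph $G$ can be built in polynomial time, and $k$-COLORING
belongs to NP. The two lemmas therefore give the following criterion.

\begin{theorem}\label{general}
Fix $t\ge 6$ and $q\ge 2$. If some $q$-gadget is $P_t$-free, then
$(q+2)$-COLORING is NP-complete on $P_t$-free graphs. \qed
\end{theorem}

\noindent{\em Proof of Theorems \ref{five} and \ref{four}.}
The cycle $C_7$, with three pairwise non-adjacent vertices as terminals, is a
$P_7$-free 2-gadget. This gives Theorem \ref{four}.

For Theorem \ref{five}, let $M$ be the Mycielskian \cite{Myc} of a triangle. It
consists of a triangle $b_1b_2b_3$, terminals $c_1,c_2,c_3$ with $c_i$ adjacent
to $b_j$ for $j\ne i$, and a vertex $a$ adjacent to the three terminals. A
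3-coloring would give each $c_i$ the color of $b_i$ and leave no color for $a$.
To 3-color $M-c_i$, use color $j$ on $b_j$ and (for $j\neq i$) on $c_j$, and
color $i$ on $a$. Thus $M$ is a 3-gadget. It has seven vertices and minimum
degree three, so each of its induced subgraphs on six vertices has minimum
degree at least two. Hence $M$ is $P_6$-free, and Theorem \ref{general}
applies. \qed

\section{Concluding Remarks}

Theorem \ref{general} contains the general criterion of \cite{Huang}. That
criterion draws the same conclusion from a $P_t$-free nice $(q+1)$-critical
graph. This is a $(q+1)$-chromatic graph $H$ in which deleting any vertex lowers
the chromatic number, and which has three pairwise non-adjacent vertices
$c_1,c_2,c_3$ such that both $H$ and $H-\{c_1,c_2,c_3\}$ have clique number
$q$. Every such graph is a $q$-gadget. The clique condition is never needed, and
criticality is needed only at the terminals.

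Adding a vertex adjacent to all others raises the chromatic number by one and
creates no induced $P_t$ for $t\ge 4$. So Theorems \ref{five} and \ref{four}
give NP-completeness for all $k\ge 4$ and $t\ge 6$ except $(k,t)=(4,6)$. As
Huang observed for nice critical graphs, no gadget exists for this last pair.
A 2-gadget has an induced odd cycle, which must pass through all three
terminals. That cycle has length at least seven and so contains an induced
$P_6$.

Finally, the proof of Lemma \ref{path} also works for induced cycles with at
least six vertices. If such a cycle met both $X$ and $U$, it would have at most
three vertices in $X\cup U$, all consecutive, and hence at most one in $T$. It
cannot lie in $F_x$ either, since its vertices have pairwise different
neighborhoods. So $G$ is $C_\ell$-free whenever $H$ is, for every $\ell\ge 6$.
This recovers the extension of the criterion to $P_t$-free graphs with no
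induced $C_\ell$, due to Hell and Huang \cite{HH}.

\begin{thebibliography}{99}

\bibitem{BDJP}
A. Blanch\'e, K.K. Dabrowski, M. Johnson, D. Paulusma.
Hereditary graph classes: when the complexities of colouring and clique cover
coincide. arXiv:1607.06757.

\bibitem{BFGP}
H. Broersma, F.V. Fomin, P.A. Golovach, D. Paulusma.
Three complexity results on coloring $P_k$-free graphs.
European J. Combin. 34 (2013), 609--619.

\bibitem{BGPS}
H. Broersma, P.A. Golovach, D. Paulusma, J. Song.
Updating the complexity status of coloring graphs without a fixed induced linear
forest. Theoret. Comput. Sci. 414 (2012), 9--19.

\bibitem{CHSZ}
M. Chudnovsky, S. Huang, S. Spirkl, M. Zhong.
List 3-coloring graphs with no induced $P_6+rP_3$.
Algorithmica 83 (2021), 216--251.

\bibitem{CSZ}
M. Chudnovsky, S. Spirkl, M. Zhong.
Four-coloring $P_6$-free graphs. I. Extending an excellent precoloring;
II. Finding an excellent precoloring. SIAM J. Comput. 53 (2024).

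\bibitem{GJ}
M.R. Garey, D.S. Johnson.
Computers and Intractability. Freeman, 1979.

\bibitem{survey}
P.A. Golovach, M. Johnson, D. Paulusma, J. Song.
A survey on the computational complexity of coloring graphs with forbidden
subgraphs. J. Graph Theory 84 (2017), 331--363.

\bibitem{GPS}
P.A. Golovach, D. Paulusma, J. Song.
Closing complexity gaps for coloring problems on $H$-free graphs.
Inform. and Comput. 237 (2014), 204--214.

\bibitem{HH}
P. Hell, S. Huang.
Complexity of coloring graphs without paths and cycles.
Discrete Appl. Math. 216 (2017), 211--232.

\bibitem{Hoang}
C.T. Ho\`ang, M. Kami\'nski, V. Lozin, J. Sawada, X. Shu.
Deciding $k$-colorability of $P_5$-free graphs in polynomial time.
Algorithmica 57 (2010), 74--81.

\bibitem{Holyer}
I. Holyer.
The NP-completeness of edge-coloring.
SIAM J. Comput. 10 (1981), 718--720.

\bibitem{Huang}
S. Huang.
Improved complexity results on $k$-coloring $P_t$-free graphs.
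European J. Combin. 51 (2016), 336--346. Our comparisons refer to the version
arXiv:1304.5808.

\bibitem{HJP}
S. Huang, M. Johnson, D. Paulusma.
Narrowing the complexity gap for colouring $(C_s,P_t)$-free graphs.
Comput. J. 58 (2015), 3074--3088.

\bibitem{KL}
M. Kami\'nski, V. Lozin.
Coloring edges and vertices of graphs without short or long cycles.
Contrib. Discrete Math. 2 (2007), 61--66.

\bibitem{Karp}
R.M. Karp.
Reducibility among combinatorial problems.
In: Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{LRS}
V.B. Le, B. Randerath, I. Schiermeyer.
On the complexity of 4-coloring graphs without long induced paths.
Theoret. Comput. Sci. 389 (2007), 330--335.

\bibitem{LG}
D. Leven, Z. Galil.
NP completeness of finding the chromatic index of regular graphs.
J. Algorithms 4 (1983), 35--44.

\bibitem{Myc}
J. Mycielski.
Sur le coloriage des graphes.
Colloq. Math. 3 (1955), 161--162.

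\bibitem{Rz}
P. Rz\k{a}\.zewski.
Parameterized complexity of $k$-Coloring in graphs with no long induced paths.
arXiv:2608.17835 (2026).

\bibitem{WS}
G.J. Woeginger, J. Sgall.
The complexity of coloring graphs without long induced paths.
Acta Cybernet. 15 (2001), 107--117.

\end{thebibliography}

\end{document}
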